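# A short proof of the Cartan calculus of cubical forms in tangent categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blohmann proved that the differential cubical forms on an object of a cartesian tangent category with scalar $R$-multiplication form a commutative differential graded algebra, and that they carry a Cartan calculus if $R$ has no 2-torsion. We give a short proof of the full theorem. The proof also shows that every cubical form is differential, and it gives a version of the theorem for arbitrary $R$.

## 1. Introduction

**Previous results.** Forms defined as functions on the iterated tangent bundle $T^nX$ come from synthetic differential geometry, where their Cartan calculus is classical [L]. In a tangent category, Cruttwell and Lucyshyn-Wright [CL] constructed the cochain complex of these forms and left the wedge product open. Aintablian and Blohmann [AB] introduced scalar multiplication and obtained a Cartan calculus on a different algebra, that of Lie–Rinehart forms.

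The theorem for cubical forms, Theorem 1 below, is due to Blohmann [B, Theorem 3.13]. To my knowledge the only earlier proof is [B, §4], described there as "long and involved".

**What is new.** Sections 3–5 prove the same theorem, under the same hypotheses, with three simplifications.

1. We encode a form as a polynomial in anticommuting variables. The wedge product becomes multiplication and $d$ becomes $\sum_k\theta_k\partial_k$. This replaces the coset decompositions and double sums over shuffles in [B].
2. We show that the condition defining *differential* forms is equivalent to homogeneity. This replaces the computations in [B] that move the vertical lift through shuffles.
3. We contract with arbitrary maps $Z\to TX$. The two main commutator relations then follow from one short lemma about $T^2X$. The proof in [B] uses three inductions on the degree, a formula for the prolongation of $fv$, and the theorem that prolongation preserves Lie brackets. We use one induction and neither of the other two ingredients.

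There are two by-products. The "differential" condition, imposed in [B] as an additional axiom on cubical forms, is automatic (Corollary 5). And for every $R$, a natural subalgebra of forms carries a Cartan calculus (Theorem 8).

**Borrowed ideas.** Our operators $\iota$ and $\mathcal L$ are the analogues of Tulczyjew's derivations $i_T$ and $d_T$ on manifolds; see [GU, §§2–3]. That homogeneity implies linearity is Euler's argument, used for vector bundles in [GR]. Encoding signed shuffles by anticommuting variables is a standard device. From [B] we keep the idea of regarding a form on $X$ as a form on $TX$ and inducting on the degree, the explicit formula for the Lie derivative, and the way in which 2-torsion enters. No result of [B] is assumed.

## 2. Setting and statement

We work in a cartesian tangent category [R, CC1] with scalar multiplication $\kappa\colon R\times TY\to TY$ by a commutative ring object $R$ [AB, §4]. Write $\mathcal O(Z)=\operatorname{Hom}(Z,R)$.

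Call a morphism $u\colon Z\to TY$ a *vector* with base $\pi u$. The vectors with a given base form an $\mathcal O(Z)$-module, with $f\cdot u=\kappa(f,u)$. On $T^nY=T(T^{n-1}Y)$, the module operations and the symbols $\pi$ and $0$ refer to the outermost $T$. We use the following parts of the structure.

**(T1)** $T$ preserves finite products, and $\pi,0,+,\kappa$ are natural. In particular every $T\varphi$ is fibrewise linear. The vertical lift $\lambda\colon T\to T^2$ is natural and fibrewise linear, with $\pi\lambda=0\pi$.

**(T2)** The flip $\tau\colon T^2\to T^2$ is natural. The group $S_n$ acts on $T^nY$, with $(k\ \,k{+}1)$ acting as $\tau_k=T^{k-1}\tau T^{n-k-1}$. Moreover,
$$\pi\tau=T\pi,\qquad \tau\circ T0_Y=0_{TY},\qquad \tau\lambda=\lambda .$$

**(T3)** For vectors $w,c$ with the same base, put $\lambda_2(w,c)=\tau(T0\circ w+\lambda c)$. Thus $\lambda_2(0,c)=\lambda c$. The *edges* of $a\colon Z\to T^2Y$ are $\pi a$ and $T\pi\circ a$. If $a$ and $b$ have the same edges, then $a-b=\lambda_2(\pi a,c)$ for a unique $c$. This is the universality of the vertical lift [CC1, Lemma 3.10].

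**(S1)** There is a fibrewise linear map $\eta\colon TR\to R$ such that $(\pi,\eta)\colon TR\to R\times R$ is invertible. It is also additive for the group law on $TR$ obtained by applying $T$ to the addition of $R$. Let $e\colon *\to TR$ be the point with $\pi e=0$ and $\eta e=1$.

**(S2)** For morphisms $s,u,f,a$ from $Z$ to $TR,\,TY,\,R,\,T^2Y$ respectively,
$$T\kappa(s,0_{TY}u)=\lambda_2(\pi s\cdot u,\ \eta s\cdot u),\qquad T\kappa(0_Rf,\tau a)=\tau(f\cdot a).$$

For $f\in\mathcal O(Y)$ put $Df=\eta\circ Tf\in\mathcal O(TY)$. Then $Df$ is fibrewise linear, $D$ is additive, and the chain rule $D(f\circ\varphi)=Df\circ T\varphi$ holds. We also have
$$D(fg)=Df\cdot(g\circ\pi)+(f\circ\pi)\cdot Dg,\qquad DDf\circ\tau=DDf. \tag{1}$$
These two rules for functions come from [AB, §4] and are inputs to [B] as well. The appendix derives them from the properties above.

The sections of $\pi\colon TX\to X$ form an $\mathcal O(X)$-module $\mathcal X(X)$. It is a Lie algebra [R, CC2] under the bracket defined through (T3) by
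$$Tw\circ v-\tau\circ Tv\circ w=\lambda_2(w,[v,w]). \tag{2}$$

An *$n$-cochain* on $X$ is an element of $C^n(X)=\mathcal O(T^nX)$. It is *antisymmetric* if $\omega\circ\sigma=\operatorname{sgn}(\sigma)\,\omega$ for all $\sigma\in S_n$. A *differential cubical $n$-form*, or simply a *form*, is an antisymmetric $n$-cochain which, if $n\ge1$, satisfies
$$D\omega\circ\lambda_{T^{n-1}X}=\omega. \tag{3}$$
The forms make up a graded subgroup $\Omega(X)\subseteq C(X)$. For cochains $\alpha,\beta,\omega$ of degrees $p,q,n$ and for $v\in\mathcal X(X)$, define
$$
\begin{aligned}
\alpha\wedge\beta&=\sum_{\sigma^{-1}\in \mathrm{Sh}(p,q)}\operatorname{sgn}(\sigma)\,\bigl((\alpha\circ T^p\pi^q)\cdot(\beta\circ\pi^pT^q)\bigr)\circ\sigma,\\
d\omega&=\sum_{\sigma^{-1}\in \mathrm{Sh}(1,n)}\operatorname{sgn}(\sigma)\,D\omega\circ\sigma,\\
\iota_v\omega&=(-1)^{n-1}\,\omega\circ T^{n-1}v .
\end{aligned}
$$
Here $\mathrm{Sh}$ denotes the set of shuffles, $\pi^q\colon T^q\to 1$ is the iterated projection, and $\iota_v=0$ in degree $0$. Brackets of operators are graded commutators, and $\mathcal L_v=[\iota_v,d]$. We say that $R$ has *no 2-torsion* if $2f=0$ implies $f=0$ in every $\mathcal O(Z)$.

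**Theorem 1** (Blohmann). *Let $X$ be any object.*

(i) *$(\Omega(X),\wedge,d)$ is a commutative differential graded algebra (CDGA) over the ring of scalars $\operatorname{Hom}(*,R)$.*

(ii) *If $R$ has no 2-torsion, then $\Omega(X)$, $\mathcal X(X)$ and the $\iota_v$ constitute a Cartan calculus. That is, each $\iota_v$ is a derivation of $\Omega(X)$ of degree $-1$, and for $v,w\in\mathcal X(X)$ and $f\in\mathcal O(X)$,*
$$\iota_{v+w}=\iota_v+\iota_w,\qquad \iota_{f\cdot v}=f\wedge\iota_v,$$
$$[\iota_v,\iota_w]=0,\qquad[\mathcal L_v,\iota_w]=\iota_{[v,w]},\qquad[\mathcal L_v,\mathcal L_w]=\mathcal L_{[v,w]},\qquad[\mathcal L_v,d]=0 .$$

Cochains pull back along $\varphi\colon Z\to X$ by $\varphi^*\omega=\omega\circ T^n\varphi$. By naturality and the chain rule, $\varphi^*$ commutes with $\wedge$ and $d$ and sends forms to forms.

## 3. Cochains as polynomials in anticommuting variables

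Think of a point of $T^NX$ as an infinitesimal $N$-cube in $X$. We restrict a cochain to all faces of this cube at once, and do ordinary exterior algebra there.

**Faces.** Call the factors of $T^N$ *slots*, and number them from left to right by $[N]=\{1,\dots,N\}$. A *word* $I=(i_1,\dots,i_n)$ is an injection $[n]\to[N]$. Subsets are identified with increasing words, and $IJ$ denotes concatenation. The map that keeps the slots $i_1,\dots,i_n$, in that order, is
$$P_I=T^n\pi^{N-n}\circ\sigma\colon\ T^NX\to T^nX,\qquad\text{where }\sigma\in S_N,\ \ \sigma(i_j)=j .$$
It does not depend on the choice of $\sigma$, because $\pi^2\circ\tau=\pi^2$. Since $T^n\pi^{N-n}$ is $S_n$-equivariant by naturality, the definition gives
$$P_J\circ P_I=P_{I\circ J},\qquad TP_I=P_{(1,\,i_1+1,\dots,\,i_n+1)} . \tag{4}$$
For a subset $I$, repeated use of $\pi\tau=T\pi$ shows that $P_I$ simply applies $\pi$ in the slots outside $I$. So every $P_I$ has a section, built from a permutation and zero sections. Hence $\omega_I:=\omega\circ P_I$ determines $\omega$.

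Let $\bar k=[N]\setminus\{k\}$. The map $\rho_k=P_{k\bar k}=\tau_1\circ\dots\circ\tau_{k-1}$ moves slot $k$ to the front. In this notation the definitions read
$$\alpha\wedge\beta=\sum_{\substack{I\sqcup J=[p+q]\\ |I|=p}}\operatorname{sgn}(IJ)\,\alpha_I\beta_J,\qquad d\omega=\sum_{k=1}^{n+1}(-1)^{k-1}D\omega\circ\rho_k . \tag{5}$$

**Partial derivatives.** Let $A=\mathcal O(T^NX)$. Choose a section $z_k$ of $P_{\bar k}$, and define an additive map $\partial_k\colon A\to A$ by $\partial_kf=D(f\circ z_k)\circ\rho_k$. Then $\partial_k(g_{\bar k})=Dg\circ\rho_k$. Since $\pi\circ\rho_k=P_{\bar k}$, it follows from (1) that $\partial_k$ obeys the Leibniz rule on functions of the form $g_{\bar k}$.

These functions include every $\omega_I$ with $k\notin I$: write $I=\bar k\circ J$ and take $g=\omega\circ P_J$. The chain rule and (4) then give
$$\partial_k\,\omega_I=D\omega\circ TP_J\circ P_{k\bar k}=(D\omega)_{kI}\qquad(k\notin I).$$

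**The encoding.** Let $A[\theta_1,\dots,\theta_N]$ be the exterior algebra over $A$, and write $\theta_I=\theta_{i_1}\cdots\theta_{i_n}$. For $\omega\in C^n(X)$ put
$$\widehat\omega=\sum_{I\subseteq[N],\ |I|=n}\omega_I\theta_I .$$
If $N\ge n$, then $\widehat\omega$ determines $\omega$. Let $\delta=\sum_k\theta_k\partial_k$, where $\partial_k$ acts on coefficients. On a *monomial* $\omega_I\theta_I$, with $I$ any word, we have
$$\delta(\omega_I\theta_I)=\sum_{k\notin I}(D\omega)_{kI}\,\theta_{kI}. \tag{6}$$
Comparing the coefficients of each $\theta_K$, using (4)–(6), we obtain
$$\widehat{\alpha\wedge\beta}=\widehat\alpha\,\widehat\beta,\qquad \widehat{d\omega}=\delta\,\widehat\omega . \tag{7}$$

**Proposition 2.** *$C(X)$ is a CDGA over $\mathcal O(*)$, and the antisymmetric cochains form a sub-CDGA.*

*Proof.* Take $N$ at least as large as all degrees involved. By (7), the product $\wedge$ is unital, associative and graded commutative, because the exterior algebra is.

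For monomials $x=\alpha_I\theta_I$ and $y=\beta_J\theta_J$ we have $\delta(xy)=(\delta x)y+(-1)^{|I|}x\,\delta y$. Indeed, only indices $k\notin I\cup J$ contribute to either side, and for these $\partial_k$ obeys the Leibniz rule. Next,
$$\delta^2(\omega_I\theta_I)=\sum_{j,k\notin I,\ j\ne k}(DD\omega)_{jkI}\,\theta_j\theta_k\theta_I=0,$$
because the coefficient is symmetric in $j,k$ by (1). So $d$ is a derivation with $d^2=0$. It kills scalars $r\in\mathcal O(*)$, since $Dr$ is fibrewise linear and every vector of $T{*}\cong *$ is zero.

Let $\sigma\in S_N$ act on the exterior algebra by the ring automorphism $f\mapsto f\circ P_\sigma$, $\theta_k\mapsto\theta_{\sigma(k)}$. It sends $\omega_I\theta_I$ to $\omega_{\sigma\circ I}\theta_{\sigma\circ I}$, so by (6) it commutes with $\delta$ on monomials. The element $\widehat\omega$ is $S_N$-invariant exactly when $\omega_I\theta_I$ does not depend on the ordering of $I$, that is, exactly when $\omega$ is antisymmetric. Invariance is preserved by products and by $\delta$, so (7) proves the last claim. ∎

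## 4. Euler's lemma and the proof of (i)

For every object $X$ define operators $\iota,\mathcal L\colon C(X)\to C(TX)$, of degrees $-1$ and $0$, by
$$\iota\omega=(-1)^{n-1}\omega\colon\ T^{n-1}(TX)\to R,\qquad \mathcal L=\iota d+d\iota ,$$
with $\iota=0$ in degree $0$. Up to sign, $\iota$ just regards the last slot as part of the base. It is injective in positive degrees. On functions $\mathcal L=D$, and for a vector field $v$,
$$\iota_v=v^*\iota,\qquad\mathcal L_v=v^*\mathcal L .$$

**Lemma 3.** *The following hold for all cochains, with $p=\deg\alpha$.*

(a) $\iota\,\varphi^*=(T\varphi)^*\iota$ *and* $\mathcal L\,\varphi^*=(T\varphi)^*\mathcal L$.

(b) $\iota(\alpha\wedge\beta)=\iota\alpha\wedge\pi^*\beta+(-1)^p\,\pi^*\alpha\wedge\iota\beta$ *and* $\mathcal L(\alpha\wedge\beta)=\mathcal L\alpha\wedge\pi^*\beta+\pi^*\alpha\wedge\mathcal L\beta$.

(c) $\iota\mathcal L=\tau^*\mathcal L\iota$ *as maps* $C(X)\to C(T^2X)$.

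*Proof.* (a) This is immediate from the definitions.

(b) Form $\widehat\omega$ on $T^{N+1}X=T^N(TX)$, and separate the subsets that contain $N+1$:
$$\widehat\omega=\widehat{\pi^*\omega}+\theta_{N+1}\,\widehat{\iota\omega}.$$
The hats on the right are formed over $TX$, with $N$ variables. The first rule is the coefficient of $\theta_{N+1}$ in $\widehat{\alpha\wedge\beta}=\widehat\alpha\,\widehat\beta$. It says that $\iota$ is a derivation along $\pi^*$. Since $d$ is a derivation commuting with $\pi^*$, the graded commutator $\mathcal L$ is also a derivation along $\pi^*$.

(c) Let $\omega$ have degree $n$. In $\iota d\omega+d\iota\omega$ the terms $k\le n$ of (5) cancel, leaving $\mathcal L\omega=D\omega\circ\rho_{n+1}$. So for $n\geq1$,
$$\iota\mathcal L\omega=(-1)^{n-1}D\omega\circ\rho_{n+1},\qquad \mathcal L\iota\omega=(-1)^{n-1}D\omega\circ\rho_n .$$
Here $\tau^*$ is composition with $\tau_n$, and $\rho_{n+1}=\rho_n\circ\tau_n$. For $n=0$ both sides vanish. ∎

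Let $\beta\in C(TY)$ be a cochain on a tangent bundle. Call it *homogeneous*, respectively *additive*, if
$$(f\cdot u)^*\beta=f\wedge u^*\beta,\qquad\text{respectively}\qquad(u_1+u_2)^*\beta=u_1^*\beta+u_2^*\beta,$$
for all $Z$, all $f\in\mathcal O(Z)$, and all vectors $u,u_1,u_2\colon Z\to TY$ with $\pi u_1=\pi u_2$. Call it *linear* if it is both. In degree $0$ these are the usual notions for a function on $TY$.

**Lemma 4** (Euler's lemma). *If $\beta\in C(TY)$ is homogeneous, then $\lambda^*\mathcal L\beta=\beta$, and $\tau^*\mathcal L\beta\in C(T(TY))$ is homogeneous.*

*Proof.* Homogeneity gives $\kappa^*\beta=\mathrm{pr}_1\wedge\mathrm{pr}_2^*\beta$ on $R\times TY$. Apply $\mathcal L$, and pull back along any $(s,a)\colon Z\to TR\times T^2Y$. By Lemma 3(a,b),
$$\bigl(T\kappa(s,a)\bigr)^*\mathcal L\beta=\eta s\wedge(\pi a)^*\beta+\pi s\wedge a^*\mathcal L\beta .$$
First take $(s,a)=(e,0_{TY})$. By (S2), $T\kappa(s,a)=\lambda_2(0,\mathrm{id})=\lambda$, so the identity reads $\lambda^*\mathcal L\beta=\beta$.

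Next take $(s,a)=(0_Rf,\tau b)$. By (S2), $T\kappa(s,a)=\tau(f\cdot b)$, so the identity reads $(f\cdot b)^*\tau^*\mathcal L\beta=f\wedge b^*\tau^*\mathcal L\beta$. ∎

**Corollary 5.** *For a function $g\colon TY\to R$, the following are equivalent: $g$ is homogeneous; $Dg\circ\lambda=g$; $g$ is linear.*

*Proof.* The first condition implies the second by Lemma 4. The second implies the third because $Dg$ and $\lambda$ are fibrewise linear. The third includes the first. ∎

Thus an antisymmetric $n$-cochain, $n\geq 1$, is a form exactly when it is homogeneous as a function on $T(T^{n-1}X)$. In particular every cubical form in the sense of [B], meaning an antisymmetric cochain that is linear in each slot, satisfies (3).

**Proof of Theorem 1(i).** Let $\alpha,\beta,\omega$ be forms. By Proposition 2 and Corollary 5, it suffices to show that in positive degree every summand in (5) is a homogeneous function.

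In a summand $\alpha_I\beta_J$, suppose that $1\in I$; the case $1\in J$ is symmetric. Then $P_I$ has the form $T\varphi$, so $\alpha_I$ is homogeneous. The map $P_J$ factors through $\pi$, so $\beta_J$ is unchanged by scaling. Hence the product is homogeneous.

In $d\omega$, the summand $D\omega$ is linear. For $k\ge2$ we have $D\omega\circ\rho_k=(D\omega\circ\tau)\circ T\rho_{k-1}$. This is homogeneous by Lemma 4, applied to the function $\omega$ on $T(T^{n-1}X)$. ∎

## 5. The proof of (ii)

If $\omega$ is a form on $X$, then $\iota\omega$ is a form on $TX$, because its defining conditions are among those of $\omega$. By part (i), $\mathcal L\omega$ is a form too. Antisymmetry in the last two slots says that
$$\tau^*\iota\iota\omega=-\iota\iota\omega . \tag{8}$$
Since $\tau\lambda=\lambda$, this gives $2\lambda^*\iota\iota\omega=0$. Assume in this section that $R$ has no 2-torsion. The only use of this assumption is to conclude that
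$$\lambda^*\iota\iota\omega=0 . \tag{9}$$

**Lemma 6.** *Let $\gamma\in C(T^2X)$, and suppose that $\gamma$ and $\tau^*\gamma$ are additive. If $a-b=\lambda_2(w,c)$, then*
$$a^*\gamma-b^*\gamma=c^*\lambda^*\gamma .$$

*Proof.* By the two additivity assumptions and (T2),
$$a^*\gamma-b^*\gamma=(T0\circ w+\lambda c)^*\tau^*\gamma=(0_{TX}w)^*\gamma+(\lambda c)^*\gamma .$$
The first term on the right vanishes because $\gamma$ is additive. ∎

**Lemma 7.** *For every object $X$ and every $\omega\in\Omega^n(X)$:*

(a) *$a^*\iota\iota\omega$ depends only on the edges of $a\colon Z\to T^2X$;*

(b) *$\iota\omega\in C(TX)$ is linear.*

*Proof.* We use induction on $n$, for all $X$ at once. For $n\le1$ we have $\iota\iota\omega=0$, and (b) follows from Corollary 5.

Let $n\ge2$ and $\gamma=\iota\iota\omega$. By the induction hypothesis for $\iota\omega\in\Omega^{n-1}(TX)$, the cochain $\gamma$ is linear. So is $\tau^*\gamma=-\gamma$. Now (T3), Lemma 6 and (9) give (a).

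For a vector $u\colon Z\to TX$ put $u'=\tau\circ Tu\colon TZ\to T^2X$. Its edges are $\pi u'=T(\pi u)$ and $T\pi\circ u'=u\circ\pi$. By Lemma 3(a) and (8),
$$\iota(u^*\iota\omega)=(Tu)^*\gamma=-(u')^*\gamma .$$
Let $u=f\cdot u_1+u_2$. Since $T\pi$ is fibrewise linear, $u'$ and $(\pi^*f)\cdot u_1'+u_2'$ have the same edges. By (a), the linearity of $\gamma$, and Lemma 3(b),
$$\iota(u^*\iota\omega)=-\pi^*f\wedge(u_1')^*\gamma-(u_2')^*\gamma=\iota\bigl(f\wedge u_1^*\iota\omega+u_2^*\iota\omega\bigr).$$
As $\iota$ is injective in degree $n-1$, this proves (b). ∎

**Proof of Theorem 1(ii).** The operator $\iota_v=v^*\iota$ preserves forms. It is a derivation by Lemma 3(b), since $v^*\pi^*=\mathrm{id}$. It is $\mathcal O(X)$-linear in $v$ by Lemma 7(b).

Let $\omega$ be a form. Put $a=Tw\circ v$ and $b=\tau\circ Tv\circ w$. Both have edges $w$ and $v$. Lemma 3(a,c) and (8) give
$$
\begin{aligned}
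a^*\iota\iota\omega&=\iota_v\iota_w\omega, &\qquad b^*\iota\iota\omega&=-\iota_w\iota_v\omega,\\
a^*\mathcal L\iota\omega&=\mathcal L_v\iota_w\omega, &\qquad b^*\mathcal L\iota\omega&=\iota_w\mathcal L_v\omega .
\end{aligned}
$$
The first row and Lemma 7(a) give $[\iota_v,\iota_w]=0$.

For the second row, let $\gamma=\mathcal L\iota\omega$. Then
$$\gamma=\iota(d\iota\omega)+d\,\iota(\iota\omega),\qquad \tau^*\gamma=\iota(\mathcal L\omega).$$
Both are additive by Lemma 7(b), because $d\iota\omega$, $\iota\omega$ and $\mathcal L\omega$ are forms on $TX$ and $d$ commutes with pullback. By (2) and Lemma 6, and then by Lemma 4 for the homogeneous cochain $\iota\omega$,
$$[\mathcal L_v,\iota_w]\,\omega=a^*\gamma-b^*\gamma=[v,w]^*\lambda^*\mathcal L\iota\omega=[v,w]^*\iota\omega=\iota_{[v,w]}\omega .$$

Finally, $d^2=0$ gives $[\mathcal L_v,d]=0$. Therefore
$$[\mathcal L_v,\mathcal L_w]=[\mathcal L_v,[\iota_w,d]]=[[\mathcal L_v,\iota_w],d]=\mathcal L_{[v,w]} .$$
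This completes the proof of Theorem 1. ∎

## 6. A complement: rings with 2-torsion

The hypothesis in Theorem 1(ii) cannot be dropped. Take affine schemes over $\mathbb F_2$, with $X=R$ the affine line [AB, §7] and $x$ its coordinate. The cochain $\omega=DDx$ is symmetric, hence antisymmetric, and it is a form by Corollary 5. For $v=\partial/\partial x$ and $w=x\,\partial/\partial x$ we get $[\iota_v,\iota_w]\omega=v(w(x))+w(v(x))=1$.

The remedy is to impose (9). Let $\nu=\lambda^*\iota\iota$, and call a form *alternating* if $\nu\omega=0$. If $R$ has no 2-torsion, every form is alternating.

**Theorem 8.** *For arbitrary $R$, the alternating forms constitute a sub-CDGA of $\Omega(X)$ on which all conclusions of Theorem 1(ii) hold.*

*Proof.* It suffices to show that alternating forms are stable under pullback, $\wedge$, $d$ and $\iota$, for then Section 5 applies to them verbatim.

*Pullback.* Naturality gives $\nu\varphi^*=(T\varphi)^*\nu$.

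*Product.* Expand $\iota\iota(\alpha\wedge\beta)$ by Lemma 3(a,b). The two mixed terms are
$$(-1)^{p}\bigl((T\pi)^*\iota\alpha\wedge\pi^*\iota\beta-\pi^*\iota\alpha\wedge(T\pi)^*\iota\beta\bigr).$$
They cancel under $\lambda^*$, since $T\pi\circ\lambda=\pi\lambda$. Hence $\nu(\alpha\wedge\beta)=\nu\alpha\wedge\pi^*\beta+\pi^*\alpha\wedge\nu\beta$.

*Differential.* We have $\iota\iota d-d\iota\iota=\iota\mathcal L-\mathcal L\iota=(\tau^*-1)\mathcal L\iota$. Applying $\lambda^*$ gives $\nu d=d\nu$.

*The operator $\iota$.* Use the tangent category axiom $\lambda_{TX}\circ\tau=T\tau\circ\tau_{TX}\circ T\lambda$. The permutation $T\tau\circ\tau_{TX}$ is even, so for a form $\omega$ we get $\tau^*\nu\iota\omega=(T\lambda)^*\iota\iota\iota\omega=\iota\nu\omega$. ∎

## Appendix. The two rules (1) for functions

We use only (T1)–(T3), (S1), (S2) and Lemma 6 in degree $0$, whose proof does not involve (1).

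**Symmetry.** Since $DDf=D\eta\circ T^2f$ and $\tau$ is natural, it suffices to show that $h=D\eta\circ\tau-D\eta$ vanishes.

Give $TR$ and $T^2R$ the group laws induced by the addition of $R$. The maps $\pi,0,\tau,T\pi,T0$ are homomorphisms by naturality, and $h$ is one by (S1). The map $h$ vanishes on $\lambda$, because $\tau\lambda=\lambda$. It vanishes on $0_{TR}$ and $T0_R$, because $\tau$ exchanges these maps and $D\eta$ kills both.

Given $a\colon Z\to T^2R$, subtract $0_{TR}\pi a$ in this group law to get $a_1$. Then subtract $T0\circ T\pi\circ a_1$ to get $a_2$. Both edges of $a_2$ equal the neutral element of $TR$, which is a zero vector. By (T3), $a_2=\lambda c$ for some $c$. Hence $h(a)=h(a_2)=0$.

**Leibniz rule.** Let $m$ be the multiplication of $R$. Fix $s\colon Z\to TR$, and put $F(y)=Dm(s,0_Ry)$ for $y\in\mathcal O(Z)$. From $m(x,1)=x$ we get $F(1)=\eta s$.

Apply $D$ to $m\circ(\mathrm{id}\times\eta)=\eta\circ\kappa$ and evaluate at $(s,0_{TR}u)$. By (S2), and by Lemma 6 for $\gamma=D\eta=D\eta\circ\tau$ with $b$ a zero vector,
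$$F(\eta u)=D\eta\circ\lambda_2(\pi s\cdot u,\ \eta s\cdot u)=D\eta\circ\lambda(\eta s\cdot u).$$
The right side is homogeneous in $u$. Taking $u=y\cdot e$ gives $F(y)=y\cdot F(1)=y\cdot\eta s$.

Now $(s,t)=(s,0_R\pi t)+(0_R\pi s,t)$ in $T(R\times R)$. Since $Dm$ is fibrewise additive and $m$ is commutative, $Dm(s,t)=\eta s\cdot\pi t+\pi s\cdot\eta t$. Taking $(s,t)=(Tf,Tg)$ gives the Leibniz rule. ∎
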